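\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cr}{C^{\uparrow}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sprod}[2]{\langle#1,#2\rangle}

\title{The exact upper bound for spectral dependence measures\\ via uniform noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

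\begin{document}
\maketitle

\begin{abstract}
\noindent
For a spectrum $\phi$, Siburg determined the largest value of the spectral dependence measure $\kappa_\phi$ at each value of Chatterjee's rank correlation $\xi$, along with the extremal copulas. We give a simpler proof of the whole theorem. The Lagrange multiplier that defines the extremal copulas turns out to be the quantile function of $Z-\lambda\phi(U)$, where $U$ and $Z$ are independent and uniform. Two elementary integrals then give the boundary curve explicitly for every spectrum, and its continuity, monotonicity and endpoints can be read off. A single projection inequality yields the bound and all equality cases, including the one at the endpoint. The proof uses neither compactness nor weak convergence.
\end{abstract}

\section{Introduction}

A measure of directed dependence quantifies how close one random variable is to being a function of another. The best known example is the coefficient $\xi$ of \citet{DSS2013} and \citet{Chatterjee2021}. \citet{Siburg2026a} built a family of further coefficients $\kappa_\phi$ from the spectral risk measures of \citet{Acerbi2002}. They are affine functionals of the rearranged copula $\Cr$ of \citet{SDS2024}, whereas $\xi$ is a quadratic one.

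Theorem~4.4 of \citet{Siburg2026a} answers the question of how large $\kappa_\phi$ can be when $\xi$ is given. The maximisers form a family $C_{\phi,\lambda}$, $\lambda>0$, and their optimality is a short pointwise argument. The family is defined through an implicit multiplier, however, and most of the proof is spent on the curve $\lambda\mapsto(\xi,\kappa_\phi)(C_{\phi,\lambda})$ and on its endpoint $\lambda\to\infty$. This note rests on one observation that makes this work unnecessary: the multiplier is a \emph{quantile function}, so one can integrate over it without ever solving for it.

\paragraph{Main results.}
\emph{(i) The boundary curve.} Let $U,U'$ be independent and uniform on $(0,1)$, and put $D=|\phi(U)-\phi(U')|$ and $\sigma=\min\{\lambda D,1\}$. Then, for every spectrum,
\[
\xi(C_{\phi,\lambda})=\E\bigl[\sigma^2(3-2\sigma)\bigr],\qquad
\kappa_\phi(C_{\phi,\lambda})=\frac{\E[D\,\sigma(2-\sigma)]}{\E D}
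\]
(Lemma~\ref{lem:curve}). In particular the curve runs continuously and monotonically from $(0,0)$ to $(\P(D>0),1)$.

\emph{(ii) The exact upper bound.} From these formulas and one inequality we deduce all assertions of Siburg's theorem, for all spectra, including those with jumps and flat pieces (Theorem~\ref{thm:exact}). The argument starts from the definitions and uses no result of the papers cited here.

\paragraph{Related work.}
The case $\phi(s)=2(1-s)$ is the upper boundary of the $(\xi,\rho)$ region of \citet{AnsariRockel2025}, who introduced extremal copulas with clamped partial derivatives. The case $\phi(s)=3(1-s)^2$ corresponds to Blest's coefficient and is due to \citet{Rockel2026a}. Both proofs use first and second order optimality conditions in Banach spaces. \citet{Rockel2026a} also takes the multiplier as variable of integration and then distinguishes four regimes; this substitution is the closest precursor of Lemma~\ref{lem:curve} that we know. \citet{Rockel2026b} treats a weight that depends on both variables, which is outside our scope.

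For general spectra the only earlier proof we know is that of \citet{Siburg2026a}. We keep two of its ideas, the pointwise optimisation and the mixture of an ordinal sum with the comonotonicity copula. We write the former as the standard variational inequality of a metric projection; for another use of projections in the geometry of $\xi$ see \citet{Siburg2026b}. To our knowledge, the uniform noise representation, the formulas in (i) for general $\phi$, and the resulting treatment of the endpoint are new. Remark~\ref{rem:compare} compares the two proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rearrangements and dependence measures}

We write $\iint$, $\sprod\cdot\cdot$ and $\norm\cdot$ for the integral, the scalar product and the norm of $L^2((0,1)^2)$, with coordinates $(x,t)$. Call $\ell\colon(0,1)^2\to[0,1]$ \emph{admissible} if it is nonincreasing in $x$, nondecreasing in $t$, and
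\begin{equation}\label{eq:mean}
\int_0^1\ell(x,t)\,\dd x=t\qquad\text{for all }t.
\end{equation}
Then $(x,t)\mapsto\int_0^x\ell(s,t)\,\dd s$ defines a copula, and copulas of this form are called stochastically increasing. As copulas are continuous, two admissible functions define the same copula exactly when they agree almost everywhere.

For any copula $C$ let $\ell_C(\cdot,t)$ be the decreasing rearrangement of $\partial_1C(\cdot,t)$. Rearrangement preserves order and distribution, so $\ell_C$ is admissible. The copula it defines is the \emph{rearranged copula} $\Cr$. For stochastically increasing $C$ we have $\ell_C=\partial_1C$ almost everywhere and $\Cr=C$.

Throughout, $\phi$ is a \emph{spectrum}, that is, a nonconstant probability density on $(0,1)$ which is bounded and nonincreasing. On the square we regard it as a function of $x$. The two measures are defined by $\xi(C):=6\norm{\partial_1C}^2-2$ and
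\[
\kappa_\phi(C):=\frac1{N_\phi}\int_0^1\Bigl(\int_0^1\phi(x)\,\ell_C(x,t)\,\dd x-t\Bigr)\dd t,\qquad
N_\phi:=\int_0^1\Bigl(\int_0^t\phi(x)\,\dd x-t\Bigr)\dd t>0.
\]
Since $\norm{\ell_C}=\norm{\partial_1C}$, $\iint\ell_C=\frac12$ and $\iint\phi=1$, the definitions can be written as
\begin{equation}\label{eq:measures}
\xi(C)=6\norm{\ell_C}^2-2=1-6\iint\ell_C(1-\ell_C),\qquad
N_\phi\,\kappa_\phi(C)=\sprod{\phi}{\ell_C-\tfrac12}.
\end{equation}
In particular both measures are determined by $\Cr$. For $M(x,t)=\min\{x,t\}$ we have $\ell_M=\mathbf 1\{x\le t\}$ and $\xi(M)=\kappa_\phi(M)=1$.

\subsection{The extremal copulas}

Let $G(r):=\min\{1,\max\{0,r\}\}$. For $\lambda>0$, the copula $C_{\phi,\lambda}$ is defined by the function
\begin{equation}\label{eq:extremal}
\ell_\lambda(x,t):=G\bigl(\lambda\phi(x)+y_\lambda(t)\bigr),
\end{equation}
where the multiplier $y_\lambda(t)$ is chosen so that \eqref{eq:mean} holds; in the notation of \citet{Siburg2026a}, $y_\lambda=-\lambda(1+\mu_\lambda)$. The choice does not matter, because two choices give ordered functions of $x$ with the same integral. The proof of Lemma~\ref{lem:curve} exhibits a bounded nondecreasing $y_\lambda$, for which $\ell_\lambda$ is admissible. We put
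\[
X(\lambda):=\xi(C_{\phi,\lambda}),\qquad K(\lambda):=N_\phi\,\kappa_\phi(C_{\phi,\lambda}).
\]

Finally, let $(a_i,c_i)$ be the maximal open intervals of constancy of $\phi$, and $w_i:=c_i-a_i$. Replace $\ell_M(\cdot,t)$ by its average on each of these intervals. The result is the admissible function that equals $(t-a_i)/w_i$ on the squares $(a_i,c_i)^2$ and $\ell_M$ outside them. Its copula $O_\phi$ is the ordinal sum of independence copulas on these squares.

\section{The exact upper bound}\label{sec:exact}

\subsection{The multiplier as a quantile function}

The function $G$ plays two roles: it is the uniform distribution function, and it is the nearest point map onto $[0,1]$. The lemma uses the first role and the theorem the second.

\begin{lemma}[Boundary curve]\label{lem:curve}
Let $U,U'$ be independent and uniform on $(0,1)$, $D:=|\phi(U)-\phi(U')|$ and $\sigma:=\min\{\lambda D,1\}$. Then
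\begin{equation}\label{eq:curve}
X(\lambda)=\E\bigl[\sigma^2(3-2\sigma)\bigr],\qquad
K(\lambda)=\tfrac14\,\E\bigl[D\,\sigma(2-\sigma)\bigr],\qquad
N_\phi=\tfrac14\,\E D.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be uniform on $(0,1)$ and independent of $(U,U')$. The bounded random variable $Y:=Z-\lambda\phi(U')$ has the continuous distribution function $H(y)=\int_0^1G(\lambda\phi(x)+y)\,\dd x$. Condition \eqref{eq:mean} reads $H(y_\lambda(t))=t$, so we may take for $y_\lambda$ the quantile function of $Y$. Under Lebesgue measure on the square, $(x,y_\lambda(t))$ then has the law of $(U,Y)$. Hence $(x,\ell_\lambda(x,t))$ has the law of $(U,W)$, where
\[
W:=G(Z+\lambda\Delta),\qquad\Delta:=\phi(U)-\phi(U').
\]
Condition on $(U,U')$. If $\Delta\ge0$, then $W$ has density one on $(\sigma,1)$ and mass $\sigma$ at $1$. If $\Delta\le0$, the same holds for $1-W=G(1-Z+\lambda D)$. Therefore
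\begin{align*}
6\,\E[W(1-W)\mid U,U']&=6\int_\sigma^1z(1-z)\,\dd z=1-\sigma^2(3-2\sigma),\\
\E[W-\tfrac12\mid U,U']&=\sgn(\Delta)\Bigl(\frac\sigma2+\int_\sigma^1\bigl(z-\tfrac12\bigr)\,\dd z\Bigr)=\tfrac12\sgn(\Delta)\,\sigma(2-\sigma).
\end{align*}
By \eqref{eq:measures}, the first line gives $X(\lambda)$ and the second gives $K(\lambda)=\frac12\E[\phi(U)\sgn(\Delta)\,\sigma(2-\sigma)]$. Exchanging $U$ and $U'$ reverses the sign of $\Delta$ and fixes $\sigma$, so the factor $\phi(U)$ may be replaced by $\Delta/2$. This is the formula for $K$. In the same way, \eqref{eq:measures} for $C=M$ gives $N_\phi=\frac12\E[\phi(U)\sgn(U'-U)]=\frac14\E[\Delta\sgn(U'-U)]$, which equals $\frac14\E D$ because $\phi$ is nonincreasing.
\end{proof}

The proof shows that $C_{\phi,\lambda}$ is the copula of $(U,Z-\lambda\phi(U))$, a regression model with uniform noise. The last identity in \eqref{eq:curve} is the classical covariance formula for Gini's mean difference.

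\subsection{The bound and its equality cases}

The following statement is Theorem~4.4 of \citet{Siburg2026a}. For $\xi_0\in(0,1]$ let $M_\phi(\xi_0):=\sup\{\kappa_\phi(C):\xi(C)=\xi_0\}$.

\begin{theorem}[Exact upper bound]\label{thm:exact}
For every spectrum $\phi$ the following assertions hold.
\begin{enumerate}
\item[\textup{(a)}] All copulas $C$ and all $\lambda>0$ satisfy
\begin{equation}\label{eq:lagrange}
N_\phi\,\kappa_\phi(C)-\frac{\xi(C)}{12\lambda}\;\le\;K(\lambda)-\frac{X(\lambda)}{12\lambda},
\end{equation}
and equality is equivalent to $\Cr=C_{\phi,\lambda}$. Thus $\xi(C)\le\xi(C_{\phi,\lambda})$ implies $\kappa_\phi(C)\le\kappa_\phi(C_{\phi,\lambda})$.
\item[\textup{(b)}] The functions $X$ and $K$ are continuous and nondecreasing, with limits $X(0+)=0$, $K(\infty)=N_\phi$ and $X(\infty)=:\xi_\phi^\infty$. We have $M_\phi(X(\lambda))=\kappa_\phi(C_{\phi,\lambda})$ for all $\lambda>0$. On $(0,\xi_\phi^\infty)$ the function $M_\phi$ is concave and nondecreasing, on $[\xi_\phi^\infty,1]$ it equals $1$, and the supremum is always a maximum. Each $\xi_0\in(0,\xi_\phi^\infty)$ equals $X(\lambda)$ for some $\lambda$, all such $\lambda$ give the same copula $C_{\phi,\lambda}$, and $C$ is a maximiser at $\xi_0$ if and only if $\Cr=C_{\phi,\lambda}$.
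\item[\textup{(c)}] We have $\xi_\phi^\infty=1-\sum_iw_i^2=\min\{\xi(C):\kappa_\phi(C)=1\}$, and $C$ is a minimiser if and only if $\Cr=O_\phi$. Hence $\xi_\phi^\infty=1$ holds precisely for the strictly decreasing spectra.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $r\in\mathbb R$ and $z\in[0,1]$ we have $(r-G(r))(z-G(r))\le0$. Insert $r=\lambda\phi(x)+y_\lambda(t)$ and $z=\ell_C(x,t)$, and integrate. The term with $y_\lambda(t)$ vanishes by \eqref{eq:mean}, which leaves
\[
2\lambda\sprod{\phi}{\ell_C-\ell_\lambda}\le2\sprod{\ell_\lambda}{\ell_C-\ell_\lambda}=\norm{\ell_C}^2-\norm{\ell_\lambda}^2-\norm{\ell_C-\ell_\lambda}^2 .
\]
By \eqref{eq:measures} this says
\begin{equation}\label{eq:key}
12\lambda\bigl(N_\phi\,\kappa_\phi(C)-K(\lambda)\bigr)+6\norm{\ell_C-\ell_\lambda}^2\;\le\;\xi(C)-X(\lambda).
\end{equation}
So \eqref{eq:lagrange} holds, and equality forces $\Cr=C_{\phi,\lambda}$. The converse, here and in (c), holds because both measures are determined by $\Cr$.

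(b) As $\lambda$ runs from $0$ to $\infty$, the variable $\sigma$ increases continuously from $0$ to $\mathbf 1\{D>0\}$. The polynomials $\sigma^2(3-2\sigma)$ and $\sigma(2-\sigma)$ increase from $0$ to $1$ on $[0,1]$. So \eqref{eq:curve} and bounded convergence give the assertions on $X$ and $K$, with
\begin{equation}\label{eq:limit}
\xi_\phi^\infty=\P(D>0)=1-\sum_iw_i^2 ;
\end{equation}
indeed, up to a null set, $D=0$ means that $U$ and $U'$ lie in the same interval $(a_i,c_i)$.

By continuity $X$ takes every value in $(0,\xi_\phi^\infty)$. By (a), the maximisers at the level $X(\lambda)$ are the copulas with $\Cr=C_{\phi,\lambda}$. Hence $M_\phi(X(\lambda))=\kappa_\phi(C_{\phi,\lambda})$, and the level determines $C_{\phi,\lambda}$. Moreover \eqref{eq:lagrange} bounds $M_\phi$ by an increasing affine function that agrees with it at $X(\lambda)$. On $(0,\xi_\phi^\infty)$ it is the minimum of these functions, hence concave and nondecreasing.

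Letting $\lambda\to\infty$ in \eqref{eq:lagrange} gives $\kappa_\phi\le1$. Averaging over intervals on which $\phi$ is constant does not change the scalar product with $\phi$, so \eqref{eq:measures} and \eqref{eq:limit} yield
\begin{equation}\label{eq:ordinal}
\kappa_\phi(O_\phi)=\kappa_\phi(M)=1,\qquad
\xi(O_\phi)=1-6\sum_iw_i^2\int_0^1z(1-z)\,\dd z=\xi_\phi^\infty .
\end{equation}
The copulas $C=(1-s)O_\phi+sM$, $s\in[0,1]$, are stochastically increasing, so $\ell_C$ is affine in $s$. They therefore all have $\kappa_\phi=1$, and $\xi$ passes continuously from $\xi_\phi^\infty$ to $1$. This settles the interval $[\xi_\phi^\infty,1]$.

(c) Let $\kappa_\phi(C)=1$. Since $K\le N_\phi$, the first term in \eqref{eq:key} is nonnegative, and thus
\[
6\limsup_{\lambda\to\infty}\norm{\ell_C-\ell_\lambda}^2\le\xi(C)-\xi_\phi^\infty .
\]
Hence $\xi(C)\ge\xi_\phi^\infty$, and in the case of equality $\ell_C$ is the $L^2$ limit of $\ell_\lambda$. By \eqref{eq:ordinal}, equality holds for $O_\phi$. Limits are unique, so every minimiser has $\Cr=O_\phi$. The remaining assertions follow from \eqref{eq:limit}.
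\end{proof}

\begin{remark}[Comparison with the original proof]\label{rem:compare}
Our part (a) is the argument of \citet{Siburg2026a} with the quadratic remainder retained. The simplification lies in (b) and (c), which make up most of the original proof. Three of its steps disappear.
\begin{enumerate}
\item[(i)] There, monotonicity of $X$ and $K$ comes from an exchange of two parameters, and continuity from limit points of the multipliers. Here both are visible in \eqref{eq:curve}.
\item[(ii)] There, $\xi_\phi^\infty$ is identified by compactness of the set of copulas, weak $L^2$ convergence of the partial derivatives and weak lower semicontinuity of the norm. Here it is the probability \eqref{eq:limit}.
\item[(iii)] There, the copulas with $\kappa_\phi=1$ are analysed section by section, using a representation of $\kappa_\phi$ by the measure $-\dd\phi$, the support of this measure and the equality case of the Cauchy--Schwarz inequality. Here their structure is never needed, because \eqref{eq:key} gives both minimality and uniqueness.
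\end{enumerate}
The only additional step is Lemma~\ref{lem:curve}, which also makes the bound explicit.
\end{remark}

\section{Illustration}\label{sec:illustration}

This section is not needed for the proof. It checks \eqref{eq:curve} against boundary curves that were previously computed one spectrum at a time. Let $m_k:=\E D^k$. If $\lambda(\phi(0+)-\phi(1-))\le1$, then $\sigma=\lambda D$, so every boundary curve begins with the polynomial arc
\begin{equation}\label{eq:arc}
(\xi,\kappa_\phi)(C_{\phi,\lambda})=\Bigl(3m_2\lambda^2-2m_3\lambda^3,\ \frac{2m_2\lambda-m_3\lambda^2}{m_1}\Bigr).
\end{equation}

\begin{example}[Three spectra]\label{ex:three}
\leavevmode\par\noindent
(i) Let $\phi=p^{-1}\mathbf 1_{(0,p)}$ with $0<p<1$. Then $D=1/p$ with probability $2p(1-p)$, and $D=0$ otherwise. With $s=\min\{\lambda/p,1\}$, the curve is $\bigl(2p(1-p)s^2(3-2s),\,s(2-s)\bigr)$, as in \citet[Example~4.5]{Siburg2026a}.

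(ii) Let $\phi(x)=2(1-x)$, so that $\kappa_\phi(C)$ is Spearman's $\rho$ of $\Cr$, and put $b=2\lambda$. Then $D/2$ has density $2(1-r)$ on $(0,1)$, and $(m_1,m_2,m_3)=(\frac23,\frac23,\frac45)$. For $b\le1$, \eqref{eq:arc} gives $(\frac12b^2-\frac15b^3,\,b-\frac3{10}b^2)$. For $b\ge1$, \eqref{eq:curve} gives
\begin{align*}
1-\xi&=2\int_0^{1/b}(1-3b^2r^2+2b^3r^3)(1-r)\,\dd r=\frac1b-\frac3{10b^2},\\
1-\kappa_\phi&=6\int_0^{1/b}r(1-br)^2(1-r)\,\dd r=\frac1{2b^2}-\frac1{5b^3}.
\end{align*}
These are the two branches in \citet[Theorem~1]{AnsariRockel2025}.

(iii) Let $\phi(x)=3(1-x)^2$, so that $\kappa_\phi(C)$ is Blest's coefficient of $\Cr$, and put $b=3\lambda$. Then $(m_1,m_2,m_3)=(1,\frac85,\frac{108}{35})$. For $b\le1$, \eqref{eq:arc} gives $\bigl(\frac8{105}b^2(7-3b),\,\frac4{105}b(28-9b)\bigr)$, the first branch in \citet[Theorem~1.1]{Rockel2026a}.
\end{example}

\section*{Statement on AI use}

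This note, including its proofs, was written by the AI assistant Claude (Anthropic).

\end{document}
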